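# Non-wellfounded proofs for the classes from FP/poly to FELEMENTARY/poly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curzi and Das proved that a class nuB of non-wellfounded proofs defines exactly FP/poly, and asked for a similar characterisation of FELEMENTARY/poly. We assign a syntactic *grade* to proofs in their calculus. Grades $0,1,2,3,\dots$ capture FP/poly, FPSPACE/poly, FEXP/poly, FEXPSPACE/poly, and so on, and their union captures FELEMENTARY/poly. The regular proofs of each grade capture the corresponding uniform class. Grade 0 strictly contains nuB. We also classify a family of relaxations of nuB, and show that polynomial growth is the sharp limit on the number of distinct subproofs.

## 1. Introduction

Curzi and Das study infinite typing derivations, called *coderivations*, for a recursion-free version of the safe/normal calculus of Bellantoni and Cook [BC]. They prove the following; the terms are recalled in Section 2.

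- The regular, progressing, safe coderivations (CNB) define exactly FELEMENTARY. Those that are also left-leaning (CB) define exactly FP [CD22].
- Weakening regularity in CB to $\{\mathsf{cond}_\Box,\mathsf{cond}_N,\mathsf s_0,\mathsf s_1,\mathsf{id}\}$-regularity gives a system nuB that defines exactly FP/poly [CD23].

Acclavio, Curzi and Guerrieri [ACG] have since characterised FP and FP/poly by non-wellfounded proofs in parsimonious linear logic. They build on Mazza and Terui's infinitely branching systems for P/poly and L/poly [MT]. I know of no non-wellfounded characterisation of a polynomial-advice class beyond FP/poly. The case of FELEMENTARY/poly is left open in the conclusion of [CD23], because CNB has an elementary modulus of continuity.

This paper proves three new results, stated precisely in Section 3.

1. **Theorem 1** characterises every level of the exponential time and space hierarchy, with and without polynomial advice. Its lowest level gives the main theorem of [CD23] under strictly weaker hypotheses. The union of its levels answers the open question.
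2. **Theorem 2** determines exactly which relaxations of nuB still give FP/poly, among those that shrink its regularity set or weaken its two branch conditions. In particular, the obvious non-uniform version of CNB defines every predicate, so it does not answer the question.
3. **Theorem 3** replaces regularity by polynomial growth of the number of distinct subproofs, and shows that no superpolynomial growth bound suffices.

Several ingredients are known. The exponential loop and the encoding of advice come from [CD22, CD23]. Parameter substitution for polynomial space is due to Leivant and Marion [LM]. Safe nested recursion for exponential time was studied by Arai and Eguchi [AE], and Baillot [Ba] obtained an exponential time hierarchy in finitary linear logic. Lemma 7(c) uses the standard memoisation argument for constructor-free programs [J].

## 2. Preliminaries

Write $|x|$ for binary length, with $|0|=0$, and put $x'=\lfloor x/2\rfloor$. Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$.

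Let $\mathbf C_{2k}$ be the class of functions computable in time $\exp_k(\mathrm{poly})$. Let $\mathbf C_{2k+1}$ be the class computable in space $\exp_k(\mathrm{poly})$, counting the output. Thus
$$\mathbf C_0=\mathrm{FP},\quad \mathbf C_1=\mathrm{FPSPACE},\quad \mathbf C_2=\mathrm{FEXP},\quad \textstyle\bigcup_g\mathbf C_g=\mathrm{FELEMENTARY}.$$
A function is in $\mathbf C/\mathrm{poly}$ if it has the form $F(\alpha_{|\vec x|},\vec x)$, where $F\in\mathbf C$ and $|\alpha_{\vec n}|$ is polynomially bounded in $\vec n$.

### The calculus

We use the calculus of [CD23] unchanged. A sequent $\Box N,\dots,\Box N,N,\dots,N\Rightarrow A$, with $A\in\{N,\Box N\}$, types a function $f(\vec x;\vec y)$. The arguments $\vec x$ are *normal* and the arguments $\vec y$ are *safe*. In the table, $f_0,f_1,f_2$ are the functions of the premises.

| Rule | Meaning |
|---|---|
| axioms $\mathsf{id},0,1$ | $f(;y)=y$, $\ f(;)=0$, $\ f(;)=1$ |
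| $\mathsf s_i$ for $i=0,1$ | $f=2f_0+i$ |
| weakening, exchange | delete an argument; swap adjacent arguments of one sort |
| $\Box_l$ | $f(x,\vec x;\vec y)=f_0(\vec x;\vec y,x)$ |
| $\Box_r$ | $f(\vec x;)=f_0(\vec x;)$, with no safe arguments |
| $\mathsf{cut}_N$ | $f(\vec x;\vec y)=f_1(\vec x;\vec y,f_0(\vec x;\vec y))$ |
| $\mathsf{cut}_\Box$ | $f(\vec x;\vec y)=f_1(f_0(\vec x;\vec y),\vec x;\vec y)$ |
| $\mathsf{cond}_\Box,\mathsf{cond}_N$ | Inspect a normal, respectively safe, argument $z$. If $z=0$, delete it and call $f_0$. Otherwise replace it by $z'$ and call $f_1$ or $f_2$ according as $z$ is even or odd. |
| $\mathsf{len}_\Box,\mathsf{len}_N$ | The same, with a single premise $f_1$ for all $z\ne0$. |

The rules $\mathsf{len}$ are written $|\mathsf{cond}|$ in [CD23]. Axioms and conditionals have succedent $N$. The rule $\Box_r$ turns succedent $N$ into $\Box N$. The left premises of $\mathsf{cut}_N$ and $\mathsf{cut}_\Box$ have succedents $N$ and $\Box N$, respectively. Every other premise has the succedent of its conclusion.

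A *coderivation* is a possibly infinite tree built from these rules. Its *subproofs* are its full subtrees, identified when equal. A *thread* follows an argument upwards from conclusions to premises, through halving and $\Box_l$. The new argument in the right premise of a cut is the *cut formula*, and it starts a new thread. A coderivation is:

- *progressing* if every infinite branch has a thread inspected infinitely often by $\mathsf{cond}_\Box$ or $\mathsf{len}_\Box$;
- *safe* if every branch crosses finitely many $\mathsf{cut}_\Box$ steps;
- *left-leaning* if every branch goes right at finitely many $\mathsf{cut}_N$ steps;
- *regular* if it has finitely many distinct subproofs;
- *$R$-regular* if finitely many distinct subproofs contain a rule from $R$.

Call-by-value evaluation visits a subtree of the coderivation, called the *run*. It takes one premise at each conditional and both premises at each cut. Runs of progressing coderivations are finite. Otherwise the calls that never return would form an infinite branch, and a thread on it would give an infinite descent in $\mathbb N$. The value obtained is that of the equational semantics in [CD23].

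When comparing with complexity classes, we say that a coderivation *defines* $f(\vec x)$ if it computes $f(\vec x;)$ with succedent $N$. We use two known completeness results.

**Fact A** ([BC], [CD22]). Every $F\in\mathrm{FP}$ is defined in CB. Moreover, there are a CB coderivation $\widetilde F$ and a polynomial $q$ such that $\widetilde F(w;\vec z)=F(\vec z)$ whenever $|w|\ge q(|\vec z|)$.

**Fact B** ([CD23]). Every function in FP/poly is defined in nuB.

## 3. Results

### 3.1 The hierarchy

Put $R_0=\{\mathsf{cond}_\Box,\mathsf{cond}_N,\mathsf s_0,\mathsf s_1\}$. A subproof is *blind* if it contains no rule from $R_0$. The *core* consists of the nodes whose subproofs are not blind. The subproofs at the lowest nodes outside the core are the *oracles*. An $R_0$-regular coderivation has finitely many distinct core subproofs, and hence finitely many distinct oracles.

We identify a cut with the subproof rooted at it.

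- A premise of a cut $C$ is *recursive* if it has $C$ as a subproof. The cut is *doubly recursive* if both premises are recursive.
- An argument is *live* if some thread from it ends in an $\mathsf{id}$ axiom.
- A $\mathsf{cut}_N$ is a *test* if its cut formula is not live. Its value can then be inspected, but never returned.

A coderivation is **admissible** if it is progressing and $R_0$-regular, and no core $\mathsf{cut}_\Box$ has a recursive premise. The **grade** is the least function $\mathrm{gr}$ from its subproofs to $\mathbb N$ such that:

- **(G1)** the grade of a subproof is at least the grade of each of its premises;
- **(G2)** a doubly recursive core cut has grade at least 1, and at least 2 unless it is a test;
- **(G3)** a core subproof $\mathsf{cut}_\Box(E_0,E_1)$ has grade at least $2\lfloor \mathrm{gr}(E_0)/2\rfloor+\mathrm{gr}(E_1)$.

This function exists. Give blind subproofs grade 0, and process the strongly connected components of the finite graph of core subproofs, premises first. By admissibility, the premises in (G3) lie in components already processed.

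A cut is *explosive* if its left premise has grade at least 2. An admissible coderivation is **guarded** if the following holds:

> Whenever an irregular oracle occurs in the right premise of an explosive cut, that cut is a $\mathsf{cut}_N$ and the oracle contains no $\mathsf{len}_N$.

This condition allows irregular oracles inside nested recursions. It holds automatically for regular coderivations, and for those of grade at most 1.

Let $\mathsf S_g$ be the class of guarded admissible coderivations of grade at most $g$.

**Theorem 1.** *For every $g\ge0$, the class $\mathsf S_g$ defines exactly $\mathbf C_g/\mathrm{poly}$, and its regular members define exactly $\mathbf C_g$. Hence the guarded admissible coderivations define exactly* FELEMENTARY/poly.

We have $\mathrm{nuB}\subseteq\mathsf S_0$. Indeed, safety excludes recursive premises of $\mathsf{cut}_\Box$, and left-leaning excludes recursive right premises of $\mathsf{cut}_N$. The inclusion is strict. For example, $\mathsf S_0$ admits the tail recursion $f(x;y)=f(x';2y)$, irregular uses of $\mathsf{id}$, and arbitrary cuts inside oracles.

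### 3.2 Classification of relaxations

Record $\ell$ or $r$ each time a branch goes left or right at a $\mathsf{cut}_N$. This gives its *$N$-word*. Its *$\Box$-word* is defined in the same way from $\mathsf{cut}_\Box$.

Let $R\subseteq R_0\cup\{\mathsf{id}\}$. Let $W,V\subseteq\{\ell,r\}^\omega$ be closed under adding and removing finite prefixes, with $\ell^\omega\in W$. Define $\mathrm{nuB}(R,W,V)$ to consist of the progressing $R$-regular coderivations whose infinite $N$-words lie in $W$ and whose infinite $\Box$-words lie in $V$. The smallest such system is
$$\mathrm{nuB}=\mathrm{nuB}\bigl(R_0\cup\{\mathsf{id}\},\ \{\ell,r\}^*\ell^\omega,\ \varnothing\bigr).$$

Say that $W$ *forks* if it contains $\{u,v\}^\omega$ for two finite words $u,v$, neither a prefix of the other. For example, no countable $W$ forks.

**Theorem 2.** *The system $\mathrm{nuB}(R,W,V)$ defines exactly* FP/poly *if and only if $R\supseteq R_0$, $W$ does not fork, and $V$ contains no periodic word. In that case it is contained in $\mathsf S_0$.*

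*More precisely, if $V$ contains no periodic word, the first applicable row below gives exactly the functions defined.*

| Condition | Functions defined |
|---|---|
| $R$ omits $\mathsf s_0$ or $\mathsf s_1$ | all total functions |
| $W$ forks | all functions with elementarily bounded output length |
| $R$ omits $\mathsf{cond}_\Box$ or $\mathsf{cond}_N$ | all functions with polynomially bounded output length |
| otherwise | FP/poly |

Dropping left-leaning from nuB gives the second row. This is the direct non-uniform analogue of CNB.

### 3.3 Beyond regularity

We now allow infinitely many distinct core subproofs. A progressing coderivation is *$c$-bounded*, for $c\ge1$, if:

- **(B1)** every core node has at most $c$ arguments;
- **(B2)** every core path contains at most $c$ steps $\mathsf{cut}_\Box$;
- **(B3)** every path of $c$ core nodes contains a step $\mathsf{cond}_\Box$ or $\mathsf{len}_\Box$.

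It is *bounded* if it is $c$-bounded for some $c$.

For a set $X$ of cuts, define a Strahler number $\beta_X(E)\in\mathbb N\cup\{\infty\}$ as follows. Always $\beta_X(E)\ge0$, and $\beta_X(E)\ge j+1$ exactly when $E$ contains a cut from $X$ whose two premises both have $\beta_X\ge j$. Write $\beta$ when $X$ consists of all core cuts, and $\beta^*$ when it consists of the core cuts other than tests.

The *growth* of $D$ maps $n$ to the number of distinct subproofs rooted at core nodes of height at most $n$.

**Theorem 3.**

*(a) Bounded coderivations of polynomial growth with $\beta<\infty$ define exactly* FP/poly. *Those with $\beta^*<\infty$ define exactly* FPSPACE/poly. *These two systems contain $\mathsf S_0$ and $\mathsf S_1$, respectively.*

*(b) Let $h$ be nondecreasing and not polynomially bounded. Some cut-free bounded coderivation of growth $O(n+h(n))$ defines a predicate outside* FELEMENTARY/poly.

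## 4. Resource bounds

The only property of oracles used in this section is that they contain no successor. Its results therefore also hold when the core, admissibility and grade are defined with $\{\mathsf s_0,\mathsf s_1\}$ in place of $R_0$.

**Lemma 4** (cf. [CD22]). *The output of a progressing coderivation with succedent $\Box N$ does not depend on its safe arguments.*

*Proof.* By induction on the size of a run, we show that changing the safe arguments does not change the output. If the last rule is $\Box_r$, there are no safe arguments. For a structural rule, a successor or $\Box_l$, apply the induction hypothesis to the premise. For $\mathsf{cut}_N$ apply it to the right premise, and for $\mathsf{cut}_\Box$ apply it to both premises. No other rule has succedent $\Box N$. ∎

A *$c$-grading* is a map $\gamma$ from subproofs to $\mathbb N$ that satisfies (G1), (G3) and:

- **(G2′)** if $\gamma(E)=0$ then $\beta(E)\le c$, and if $\gamma(E)\le1$ then $\beta^*(E)\le c$.

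**Lemma 5.** *If $D$ is admissible, then for some $c$ it is $c$-bounded and $\mathrm{gr}$ is a $c$-grading.*

*Proof.* Let $K(E)$ be the number of distinct core subproofs of $E$. Choose $c$ greater than $K(D)$ and greater than the arities of these subproofs. This gives (B1).

A core path cannot meet the same $\mathsf{cut}_\Box$ subproof twice, which gives (B2).

A path of $c$ core nodes repeats a subproof. Iterating the segment between the repetitions gives an infinite branch. By progress, that segment contains $\mathsf{cond}_\Box$ or $\mathsf{len}_\Box$. This gives (B3).

For (G2′), by (G1) and (G2) it suffices to show the following: if $X$ is a set of core cuts of $E$, none doubly recursive, then $\beta_X(E)\le K(E)$. Use induction on $K(E)$. Suppose that a cut $C$ witnesses $\beta_X(E)\ge j+1$. One premise $E'$ of $C$ does not contain $C$. Hence $j\le\beta_X(E')\le K(E')<K(E)$. ∎

We need two counting estimates.

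**Path estimate.** In a run of a $c$-bounded coderivation, take a sequence of consecutive core steps that contains no $\mathsf{cut}_\Box$ and starts with normal arguments of length at most $n$. It has fewer than
$$H(n)=c\bigl(c(n+1)+1\bigr)$$
steps. Indeed, the sum $\sum_i(|x_i|+1)$ over the normal arguments starts at most $c(n+1)$. It never increases, and it decreases at each $\mathsf{cond}_\Box$ or $\mathsf{len}_\Box$. Now apply (B3).

**Tree estimate.** Consider a tree with at most two children per node, height at most $H$, and Strahler number at most $b$, computed as above from its binary nodes. It has at most $(H+1)^{b+1}$ nodes. Indeed, the maximal number $L(H,b)$ of leaves satisfies
$$L(H,0)=L(0,b)=1,\qquad L(H,b)\le L(H-1,b)+L(H-1,b-1),$$
so $L(H,b)\le(H+1)^b$.

The *core run* is the run with each oracle call treated as a leaf.

**Lemma 6.** *For all $c,G$ there is a polynomial $p$ with the following property. Let $D$ be $c$-bounded, with a $c$-grading $\gamma$ such that $\gamma(D)\le G$. Put $k=\lfloor\gamma(D)/2\rfloor$ and $k^+=\lceil\gamma(D)/2\rceil$. Take an input whose normal, safe and live safe arguments have lengths at most $n$, $m$ and $m^*$, respectively. Then, in the core run:*

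*(a) the height is at most $\exp_k(p(n))$;*

*(b) the final output has length at most $m^*+\exp_k(p(n))$;*

*(c) all arguments and outputs have length at most $m+\exp_k(p(n))$;*

*(d) there are at most $\exp_{k^+}(p(n))$ nodes.*

*Proof.* Use induction on the maximal number $d\le c$ of $\mathsf{cut}_\Box$ steps on a core path. Call $\exp_j(q(n))$ a *$j$-bound* if $q$ is a polynomial depending only on $c,G,d$. Sums and products of $j$-bounds are dominated by $j$-bounds. The composition of an $i$-bound and a $j$-bound is dominated by an $(i+j)$-bound.

Let $T$ be the core run truncated at its lowest $\mathsf{cut}_\Box$ nodes. Its leaves are oracle calls and core $\mathsf{cut}_\Box$ nodes. All normal arguments in $T$ have length at most $n$, and its height is at most $H=H(n)$.

*Step 1: the leaves.* We claim that the core run at each leaf satisfies (a)–(d), relative to that leaf's safe arguments, with a common $k$-bound $\Delta\ge n+1$ in (a)–(c) and a common $k^+$-bound in (d).

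An oracle contains no successor. By induction on its run, its output is $0$, $1$ or a binary prefix of a live argument. At a cut, this induction uses the fact that a context argument live in either premise is live in the conclusion. This proves the claim for oracles.

Now consider a leaf $\mathsf{cut}_\Box(E_0,E_1)$, and put $k_i=\lfloor\gamma(E_i)/2\rfloor$. Conditions (G1) and (G3) give
$$\gamma(E_0)\le\gamma(D),\qquad k_0+k_1\le k,\qquad k_0+\lceil\gamma(E_1)/2\rceil\le k^+.$$
The induction hypothesis applies to both premises. By Lemma 4, the output of $E_0$ equals its output with all safe arguments zero. Its length therefore has a $k_0$-bound.

Apply the induction hypothesis to $E_0$ on its actual input. Apply it to $E_1$ with $n$ replaced by this $k_0$-bound, taken to be at least $n$. A safe argument live in $E_1$ is live at the leaf, so the displayed inequalities give the claim.

*Step 2: output lengths.* For $\nu\in T$, let $T_\nu$ be the subtree of $T$ rooted at $\nu$, with the left subtree of every test removed. Let $m^*(\nu)$ be the greatest length of a live safe argument at $\nu$, or 0 if there is none. We prove, by induction from the leaves, that
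$$|\mathrm{out}(\nu)|\le m^*(\nu)+\Delta\,|T_\nu|. \tag{1}$$

- For leaves, this is Step 1.
- A step other than a cut adds at most one output bit. Its premise has $m^*$ at most $m^*(\nu)+n$, the increase coming only from $\Box_l$. Since $\Delta\ge n+1$, inequality (1) follows.
- At a test the cut formula is not live, so the right premise has $m^*$ at most $m^*(\nu)$.
- At any other $\mathsf{cut}_N$, with premises $\nu_0,\nu_1$, we have
$$m^*(\nu_1)\le\max\bigl(m^*(\nu),|\mathrm{out}(\nu_0)|\bigr)\le m^*(\nu)+\Delta|T_{\nu_0}|.$$
Applying (1) to $\nu_1$ gives (1) for $\nu$.

If $\gamma(D)\le1$, then (G2′) and the tree estimate give $|T_\nu|\le(H+1)^{c+1}$. Otherwise $k\ge1$, and $|T_\nu|\le2^{H+1}$. In both cases $\Delta|T_\nu|$ has a $k$-bound $S$ independent of $\nu$. This proves (b).

*Step 3: the remaining bounds.* By (1), passing to a premise in $T$ increases the greatest safe length by at most $S$. Hence all values, including those above the leaves, have length at most $m+(H+1)S+\Delta$. This proves (c). The height is at most $H+\Delta$, which proves (a).

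If $\gamma(D)=0$, then $|T|\le(H+1)^{c+1}$. Otherwise $k^+\ge1$ and $|T|\le2^{H+1}$. Multiplying by the bound on the number of nodes at each leaf proves (d). ∎

## 5. Proof of Theorem 1

### 5.1 Soundness

For a coderivation with inputs $z_1,\dots,z_a$, an *answer* is one of the expressions $0$, $1$ or $\lfloor z_i/2^j\rfloor$.

**Lemma 7.** *Let $O$ be blind and progressing.*

*(a) For each vector of input lengths, one answer, with $j\le|z_i|$, is correct on all inputs of those lengths.*

*(b) If $O$ contains no $\mathsf{len}_N$, this answer can be chosen to depend only on the lengths of the normal inputs.*

*(c) If $O$ is regular, its function is computable in polynomial time.*

*Proof.* Run $O$ symbolically. Its only operations on values are producing $0$ or $1$, copying, comparing with zero, and halving a nonzero value. So every value is represented by an answer. Moreover, $\lfloor z_i/2^j\rfloor=0$ exactly when $j\ge|z_i|$. The symbolic run thus depends only on the input lengths. This proves (a).

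For (b), we show by induction on the order of evaluation that no normal argument mentions a safe input. A new normal argument is the output of the left premise of a $\mathsf{cut}_\Box$. That output is passed down unchanged from a $\Box_r$ step. All arguments of this step are normal, so neither they nor its output mention a safe input. Without $\mathsf{len}_N$, only normal arguments are inspected, and (b) follows.

For (c), there are finitely many subproofs, hence bounded arity, and only linearly many answers on a given input. So there are polynomially many pairs of a subproof and a tuple of answers. Evaluate $O$, storing the result for each pair. No pair is called during its own evaluation, because the run is finite. Hence each pair is evaluated at most once. ∎

Let $D\in\mathsf S_g$, take $c$ from Lemma 5, and run $D$ on normal inputs of length at most $n$.

**Claim.** There is a polynomial $q$ such that, at every call to an irregular oracle $O$, the normal arguments have length at most $q(n)$. If $O$ contains $\mathsf{len}_N$, so do the safe arguments.

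*Proof.* Follow the path from the root to the call. By guardedness, whenever it goes right at a $\mathsf{cut}_\Box$, the left premise has grade at most 1. By Lemmas 4 and 6(b), the new normal argument then has length polynomial in the current normal lengths. This happens at most $c$ times, so all normal lengths on the path are polynomial in $n$.

The $\mathsf{cut}_\Box$ steps divide the path into at most $c+1$ segments. By the path estimate, the whole path has polynomial length.

If $O$ contains $\mathsf{len}_N$, then every $\mathsf{cut}_N$ at which the path goes right also has a left premise of grade at most 1. By Lemma 6(b), each step then increases the greatest safe length by at most a fixed polynomial in $n$. Summing along the path proves the claim. ∎

For each of the finitely many irregular oracles, put into the advice its answers for all length vectors with entries at most $q(n)$. If the oracle contains no $\mathsf{len}_N$, index these answers by normal lengths only. By Lemma 7 and the claim, this advice has polynomial length and answers every call to an irregular oracle.

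Now evaluate the core run depth first. Keep the finite graph of core subproofs in the machine's control, and evaluate regular oracles by Lemma 7(c). Put $k=\lfloor g/2\rfloor$.

By Lemma 6(a,c), the stack height, the size of each frame and the work per node are bounded by $\exp_k(\mathrm{poly}(n))$. This gives the required space bound for odd $g$. For even $g$, Lemma 6(d) gives the required time bound. Clocking the machine makes these bounds hold on incorrect advice too.

Thus $D$ defines a function in $\mathbf C_g/\mathrm{poly}$. If $D$ is regular, no advice is used.

### 5.2 Completeness

We write coderivations as terms and suppress routine uses of weakening, exchange and $\Box_l$. Each construction adds finitely many subproofs. Each new loop inspects a fixed normal argument and contains no $\mathsf{cut}_\Box$. So regularity and admissibility are preserved.

**Composition.** The coderivation $\mathsf{cut}_\Box(\Box_r A,E)$ defines $E(A(\vec x),\vec x)$. Its grade is at most
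$$\max\bigl(\mathrm{gr}(A),\ 2\lfloor\mathrm{gr}(A)/2\rfloor+\mathrm{gr}(E)\bigr). \tag{2}$$

**Collecting bits.** Suppose $|f(\vec x)|\le q(|\vec x|)$ for a polynomial $q$. Write $f(\vec x)$ with exactly $q(|\vec x|)$ digits, numbered from the left starting at 0. Let $\mathit{bit}(z,\vec x)$ be digit number $|z|$, or 0 if there is none.

Given a coderivation for $\mathit{bit}$, a cut with a finite derivation gives $J(z,\vec x;u)=2u+\mathit{bit}(z,\vec x)$. Define
$$Z=\mathsf{len}_\Box\bigl(0,\ \mathsf{cut}_N(Z,J)\bigr).$$
Then $Z(0,\vec x)=0$, and $Z(z,\vec x)=2Z(z',\vec x)+\mathit{bit}(z',\vec x)$ for $z\ne0$. Hence $f(\vec x)=Z(2^{q(|\vec x|)}-1,\vec x)$. The new loop goes left at its only cut. By Fact A and (2), $f$ is defined with grade at most that of $\mathit{bit}$.

**Polynomial time.** By Fact A, every FP function has a regular coderivation of grade 0.

**Polynomial space.** By collecting bits, it suffices to treat a PSPACE predicate $P$. Since PSPACE equals alternating polynomial time [CKS], there are a polynomial $t=t(|\vec x|)$ and a polynomial-time predicate $U$ with
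$$P(\vec x)\iff\exists b_1\forall b_2\cdots\exists b_{2t-1}\forall b_{2t}\ U(\vec x,1b_1\cdots b_{2t}).$$
Two layers of NAND gates compute an OR of ANDs. So $P(\vec x)$ is the value of a complete NAND tree of depth $2t$. Take $\widetilde U$ from Fact A, and define $Q(z,w,\vec x;y)$ by
$$
\begin{aligned}
Q&=\mathsf{len}_\Box(\widetilde U,\ C), &
C&=\mathsf{cut}_N\bigl(Q_0,\ \mathsf{len}_N(1,C')\bigr),\\
Q_i&=\mathsf{cut}_N(\mathsf s_i\,\mathsf{id},\ Q), &
C'&=\mathsf{cut}_N\bigl(Q_1,\ \mathsf{len}_N(1,0)\bigr).
\end{aligned}
$$
Here $\mathsf{len}_\Box$ inspects $z$, and $Q_i$ replaces $y$ by $2y+i$. Each $\mathsf{len}_N$ inspects the cut formula just introduced, which is immediately weakened in the nonzero premise. Thus $Q(0,w,\vec x;y)=\widetilde U(w;\vec x,y)$, and for $z\ne0$,
$$Q(z,w,\vec x;y)=\mathrm{NAND}\bigl(Q(z',w,\vec x;2y),\ Q(z',w,\vec x;2y+1)\bigr).$$

The cuts $Q_0,Q_1,C'$ each have a finite premise. So the only new doubly recursive cut is $C$, which is a test. Hence $\mathrm{gr}(Q)\le1$. Substitute $y=1$, an FP function of length $2t$ for $z$, and a sufficiently long FP function for $w$. This defines $P$ with grade at most 1.

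**Higher levels.** Let
$$\mathit{Exp}=\mathsf{len}_\Box\bigl(\mathsf s_0\,\mathsf{id},\ \mathsf{cut}_N(\mathit{Exp},\mathit{Exp})\bigr), \tag{3}$$
so that $\mathit{Exp}(0;y)=2y$ and $\mathit{Exp}(x;y)=\mathit{Exp}(x';\mathit{Exp}(x';y))$ for $x\neq0$. Its grade is 2, and $\mathit{Exp}(x;1)=2^{2^{|x|}}$. By (2), for each polynomial $q$ there is a regular coderivation of grade at most $2k$ whose output has length at least $\exp_k(q(|\vec x|))$.

Let $f\in\mathbf C_{2k+\varepsilon}$, where $\varepsilon\in\{0,1\}$. Let $F(z,\vec x)$ simulate a machine for $f$ within time $|z|$ if $\varepsilon=0$, and within space $|z|$ if $\varepsilon=1$, returning 0 on failure. Then $F\in\mathbf C_\varepsilon$. For a suitable $q$, we have $F(z,\vec x)=f(\vec x)$ whenever $|z|\ge\exp_k(q(|\vec x|))$. By (2), $f$ has a regular coderivation of grade at most $2k+\varepsilon$.

**Advice.** Let $f(\vec x)=F(\alpha_{|\vec x|},\vec x)$ with $F\in\mathbf C_g$. By Fact B, the function $\vec x\mapsto\alpha_{|\vec x|}$ has a coderivation $A\in\mathrm{nuB}\subseteq\mathsf S_0$. Compose $A$ with a regular coderivation for $F$ of grade at most $g$.

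By (2), the result has grade at most $g$. All its irregular oracles lie in $A$, and neither the cuts of $A$ nor the root cut are explosive. So it is guarded. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Write $\mathcal K=\mathrm{nuB}(R,W,V)$.

### Upper bounds

Assume that $V$ has no periodic word and that $R\supseteq\{\mathsf s_0,\mathsf s_1\}$. Let $D\in\mathcal K$.

A recursive premise of a $\mathsf{cut}_\Box$ would give a branch with an ultimately periodic infinite $\Box$-word. Removing a prefix would put a periodic word in $V$. Hence $D$ is admissible for the core defined by $\{\mathsf s_0,\mathsf s_1\}$. Lemmas 5 and 6(b) bound its output length by an elementary function.

A doubly recursive $\mathsf{cut}_N$ gives two loops through that cut, with $N$-words $\ell u$ and $rv$. Every infinite concatenation of these loops is the tail of a branch, so $W$ forks. If $W$ does not fork, $D$ therefore has grade 0, and its output length is polynomially bounded.

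If in addition $R\supseteq R_0$, the same reasoning with the usual core gives $D\in\mathsf S_0$. Theorem 1 then applies. This proves all the upper bounds in the table.

### Lower bounds

The system $\mathcal K$ contains nuB, so it defines all of FP/poly. It is closed under composition and collecting bits, because $W,V$ are closed under adding prefixes and $\ell^\omega\in W$. We use three further devices.

*Combs.* Given coderivations $E_0,E_1,\dots$ of one sequent with succedent $N$, the comb
$$\mathsf{len}_\Box(E_0,\mathsf{len}_\Box(E_1,\dots))$$
inspects an extra normal argument $x$ and calls $E_{|x|}$. It is progressing if all the $E_i$ are. Iterated combs select by a vector of lengths.

*Tables.* For any total function $f$, let $\tau(\vec n)$ be the length of its table of values on inputs of lengths $\vec n$. Put $F(z,\vec x)=f(\vec x)$ if $|z|\ge\tau(|\vec x|)$, and $F(z,\vec x)=0$ otherwise. Then $F\in\mathrm{FP/poly}$: use the table as advice whenever its length is at most $|z|$. So $\mathcal K$ defines $f$ as soon as it defines some function with output length at least $\tau(|\vec x|)$.

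*Dummy cuts.* A subproof $E$ can be made the left premise of a $\mathsf{cut}_N$ whose right premise returns the cut formula. It can also be made the right premise of a cut with a constant, which is weakened at once. Both operations preserve the function and the existing threads. They insert $\ell$ or $r$, respectively, in the word of every branch through $E$. If $E$ has succedent $N$ and no safe arguments, the same works for $\mathsf{cut}_\Box$, using $\Box_r$.

**Case 1: $\mathsf s_i\notin R$.** Take an iterated comb whose leaf for $\vec n$ applies $\mathsf s_i$ to $1$ exactly $\tau(\vec n)$ times. It is cut-free and uses no rule of $R$. By the table argument, $\mathcal K$ defines every total function.

**Case 2: $W$ forks.** Write the two witnessing words as $u=a\ell u_1$ and $v=arv_1$, swapping them if necessary. In (3), insert dummy cuts spelling $a$ just below the cut. Insert dummy cuts spelling $u_1$ and $v_1$ in its left and right premises, respectively.

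Every infinite branch now has its $N$-word in $\{u,v\}^\omega$. So $\mathcal K$ defines a function of exponential output length, and all its iterates. If $f$ has elementarily bounded output length, then $\tau$ is elementarily bounded, and $\mathcal K$ defines $f$.

**Case 3: $\mathsf{cond}_\Box\notin R$ or $\mathsf{cond}_N\notin R$.** Let $P$ be any unary predicate.

If $\mathsf{cond}_\Box\notin R$, use its complete infinite decision tree, built from $\mathsf{cond}_\Box,0,1$. This is progressing and uses no rule of $R$.

If $\mathsf{cond}_N\notin R$, use a comb on $x$ whose $n$-th entry is a finite $\mathsf{cond}_N$ decision tree for $P(y)$ on safe inputs of length $n$. This too uses no rule of $R$. Substitute $y=x$ by a cut.

In either case, FP tupling gives all predicates of every arity. Collecting bits gives all functions with polynomially bounded output length.

**Case 4: $u^\omega\in V$ for a nonempty word $u$.** Let $\mathit{dbl}\in\mathrm{FP}$ double the length of its input. If $u$ begins with $\ell$, use
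$$Y(0;)=1,\qquad Y(x;)=\mathit{dbl}(Y(x';);)\quad(x\ne0).$$
If $u$ begins with $r$, use the following, started at $z=1$:
$$Y(0,z;)=z,\qquad Y(x,z;)=Y(x',\mathit{dbl}(z;);)\quad(x\ne0).$$
Each has one new progressing loop. It crosses a single $\mathsf{cut}_\Box$, in the direction of the first letter of $u$. Insert dummy $\mathsf{cut}_\Box$ steps spelling the rest of $u$. The result lies in $\mathcal K$ and has output length $2^{|x|}$. As in Case 2, $\mathcal K$ defines every predicate.

Cases 1–3 complete the table. In all four cases $\mathcal K$ defines every predicate, and some predicate lies outside FP/poly, for example by Theorem 3(b). This proves the stated equivalence. ∎

**Remark (guardedness is needed).** The function $x\mapsto2^x-1$ is in $\mathbf C_2$ and has output length $x$. Composing it with the comb for $z\mapsto P(|z|)$ defines an arbitrary predicate $P$ at grade 2. So neither FELEMENTARY/poly nor $\mathbf C_g/\mathrm{poly}$ for $g\ge2$ is closed under composition. Any system characterising these classes must restrict composition.

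The clause about $\mathsf{len}_N$ is needed too. Pass $y=2^x-1$ through a $\mathsf{cut}_N$ to a comb on $x$. Let its $n$-th entry be a chain of $2^n$ steps $\mathsf{len}_N$ that returns $P(|y|)$ for $|y|<2^n$. This again defines $P$ at grade 2.

## 7. Proof of Theorem 3

**(a)** Lemma 5 gives the inclusions of $\mathsf S_0$ and $\mathsf S_1$. Theorem 1 then gives completeness.

For soundness, let $D$ be bounded and of polynomial growth. For large $c$, the constant map 0 is a $c$-grading if $\beta(D)<\infty$, and the constant map 1 is a $c$-grading if $\beta^*(D)<\infty$. By Lemma 6, on inputs of length at most $n$, the core run has height and value lengths at most a polynomial $p(n)$. In the first case it also has polynomially many nodes.

The advice lists the distinct core subproofs occurring at height at most $p(n)$, together with their premises. For each of these core subproofs it records only the last rule and pointers to the premises. The list has polynomial size by the growth assumption.

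For each oracle in the list, the advice also records the answers of Lemma 7(a) for all length vectors with entries at most $p(n)$. These oracles have arity at most $c+1$, so the tables have polynomial total size. If $D$ is itself blind, its own table suffices.

Depth-first evaluation, as in Section 5.1, now takes polynomial space. In the first case it takes polynomial time.

**(b)** Enumerate all Turing machines as $M_1,M_2,\dots$. For each $j$, the inequality $h(n)\ge n^{j+1}$ holds infinitely often. We can therefore choose $2\le n_1<n_2<\cdots$ such that, with $k_j=\lfloor\log_2 n_j^{j+1}\rfloor$,
$$h(n_j)\ge n_j^{j+1},\qquad k_j+2\le n_j,\qquad j\,2^{n_j^j}<2^{2^{k_j}}.$$

Let $I_j$ be the set of numbers with binary expansion $1w10^{n_j}$, where $w\in\{0,1\}^{k_j}$. They have a common length, at most $2n_j$. The machines $M_1,\dots,M_j$, given a number of length at most $n_j^j$ as advice, compute at most $j\,2^{n_j^j}$ predicates on $I_j$. Choose a predicate $P_j$ on $I_j$ different from all of these.

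Any predicate extending every $P_j$ lies outside FELEMENTARY/poly. Indeed, a fixed machine with polynomially bounded advice is among those excluded at stage $j$, for all large $j$.

To define such a predicate, take an infinite spine of $\mathsf{cond}_\Box$ steps that continues through the even premises. Every zero premise returns 0. At height $n_j$, the odd premise is a complete $\mathsf{cond}_\Box$ decision tree of depth $k_j$, which reads $w$ and returns the value of $P_j$. All other odd premises return 0.

This coderivation is cut-free. Its only infinite branch is the spine, so it is progressing. Every core node is a $\mathsf{cond}_\Box$ with one argument, so it is 1-bounded. Since the $k_j$ are strictly increasing and $h$ is nondecreasing, the number of nodes of height at most $n$ is
$$O\Bigl(n+\sum_{n_j\le n}2^{k_j}\Bigr)=O(n+h(n)).\qquad ∎$$
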